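# A van der Corput difference theorem beyond singular spectrum, with applications to recurrence and multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhangi showed that a sequence of vectors with vanishing correlations is orthogonal to every spectrally singular weight. He deduced a limit formula for the averages of $T^nf\cdot S^{k_n}g$, where $T$ has singular spectrum and need not commute with $S$, and the differences of $(k_n)$ are equidistributed. We prove a multilinear difference theorem whose weights may come from any pairwise independently determined system, and so may have Lebesgue spectrum. For ergodic $S$, this extends the limit formula to all such $T$, including horocycle maps. We also show that ergodicity cannot be dropped: convergence can fail when $T$ is a product of two weakly mixing rigid automorphisms. This answers Farhangi's question on whether zero entropy can replace singular spectrum. Finally, we prove his conjecture that zero entropy does suffice for polynomial iterates of a weakly mixing $S$.

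*Keywords:* van der Corput, pairwise independent joinings, entropy, noncommuting transformations.

## 1. Introduction and statements of results

### 1.1. Introduction

The following test for equidistribution is due to van der Corput.

**Theorem 1.1** ([14, Theorem 1.3.1]). *A sequence $(x_n)$ in $\mathbb R/\mathbb Z$ is uniformly distributed provided that each of the sequences $(x_{n+h}-x_n)$, $h\in\mathbb N$, is.*

It enters ergodic theory through its Hilbert space form.

**Theorem 1.2** (Bergelson [2]). *A bounded sequence $(x_n)$ in a Hilbert space has Cesàro averages tending to $0$ in norm whenever*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\langle x_{n+h},x_n\rangle=0\tag{1.1}$$
*for all sufficiently large $h$.*

Farhangi showed that the conclusion survives the insertion of a large class of weights.

**Theorem 1.3** ([5, Theorem 1.3]). *Suppose that a bounded sequence $(x_n)\subseteq L^2(X,\mu)$ satisfies (1.1) for all $h\in\mathbb N$. Then $\|\frac1N\sum_{n\le N}y_nx_n\|_2\to0$ for each bounded, spectrally singular $(y_n)\subseteq L^\infty(X,\mu)$.*

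For general vectors $x_n$, weights with Lebesgue spectrum are out of reach. Indeed, if the iterates $x_n=T^nv$ are orthogonal, then they satisfy (1.1) and correlate with $y_n=T^nf$ whenever $\int fv\,d\mu\ne0$. The horocycle map is singled out in [5, Remark 3.6] as an obstruction of this kind.

In the first application of [5], however, the vectors have the form $x_n=S_ng$ with commuting maps $S_n$, and in the ergodic case (1.1) holds for every $g$ of mean zero. Our main result is that this structure removes the spectral obstruction. It also treats products of any length, although its hypothesis involves only pair correlations.

**Theorem 1.4.** *Let $S_{j,n}$, for $1\le j\le K$ and $n\in\mathbb N$, be commuting measure preserving maps of $(X,\mu)$. Suppose that*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\langle S_{j,n+h}\,g,\ S_{j',n}\,g\rangle=0\tag{1.2}$$
*for all $g\in L^2_0(X,\mu)$ and all $j,j'$ and $h\ge0$ with $(j,h)\ne(j',0)$. Let $(y_n)\subseteq L^\infty(X,\mu)$ be a PID sequence with mean $m$. Then, for all $g_1,\dots,g_K\in L^\infty(X,\mu)$,*
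$$\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^N(y_n-m)\prod_{j=1}^KS_{j,n}g_j\Big\|_2=0.$$
*In particular, $\|\frac1N\sum_{n\le N}y_nS_{1,n}g\|_2\to0$ for every $g\in L_0^2(X,\mu)$.*

PID sequences are defined below. They include $y_n=T^nf$ for every horocycle map $T$, with no relation assumed between $T$ and the maps $S_{j,n}$.

### 1.2. Definitions and notation

Probability spaces are standard, automorphisms are invertible measure preserving maps, and maps act on functions by composition. We write $L^2_0$ for the complex square integrable functions of mean zero, and $\mathcal I_T$ for the $\sigma$-algebra of $T$-invariant sets. We put $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $0$ in $\mathbb T$. An automorphism is *rigid* if its powers converge strongly to the identity along some sequence tending to infinity. Rigidity implies singular spectrum, which implies zero entropy.

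By a **PID system** we mean a weakly mixing system of zero entropy that is *pairwise independently determined* in the sense of del Junco and Rudolph [4]: every pairwise independent self-joining, of any finite order, is the product measure. Examples are:

- weakly mixing systems with singular spectrum (Host [10]);
- mixing systems of finite rank (Ryzhikov [18]);
- time-one maps of horocycle flows (by Ratner's classification of joinings [17]).

Whether every weakly mixing system of zero entropy is PID is a long-standing problem. See [13, Section 3] for a recent account.

Let $(y_n)\subseteq L^\infty(X,\mu)$ take values in a closed disc $\mathbb D$ centred at $0$, and set $y_n=0$ for $n\le0$. For $u\in C(\mathbb D^{\mathbb Z})$ put $u_n=u((y_{n+a})_{a\in\mathbb Z})\in L^\infty(X,\mu)$. We call $(y_n)$ a **PID sequence** if there is a probability measure $\nu$ on $\mathbb D^{\mathbb Z}$, making the shift a PID system, such that
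$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big|\int u_n\,d\mu-\int u\,d\nu\Big|=0\quad\text{for all }u\in C(\mathbb D^{\mathbb Z}).\tag{1.3}$$
Its *mean* is the $\nu$-integral of the zeroth coordinate. For comparison, $(y_n)$ is *spectrally singular* if every subsequential limit of the functions $h\mapsto\frac1N\sum_{n\le N}\langle y_{n+h},y_n\rangle$ is the Fourier transform of a singular measure.

A sequence of integers $(m_n)$ is *Hartman equidistributed* if $\frac1N\sum_{n\le N}e(m_n\alpha)\to0$ for all $\alpha\in\mathbb T\setminus\{0\}$. Equivalently, $(m_n\alpha)$ is uniformly distributed in $\overline{\mathbb Z\alpha}$ for every $\alpha$. We call $(m_n)$ **good for $S$** if
$$\frac1N\sum_{n=1}^N\langle S^{m_n}g,g\rangle\to0\quad\text{for all }g\in L^2_0.$$
By the spectral theorem, this holds if $S$ is ergodic and $(m_n)$ is Hartman equidistributed. It also holds if $S$ is totally ergodic and $(m_n\alpha)$ is uniformly distributed for all irrational $\alpha$.

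### 1.3. Background

Farhangi's first application of Theorem 1.3 is the following.

**Theorem 1.5** ([5, Theorem 1.8]). *Let $T,S$ be automorphisms of $(X,\mu)$, the first with singular spectrum, and suppose that $(k_{n+h}-k_n)_n$ is Hartman equidistributed for each $h\in\mathbb N$. Then, for bounded $f,g$ and measurable $A$,*
$$\frac1N\sum_{n=1}^NT^nf\cdot S^{k_n}g\longrightarrow\mathbb E[f|\mathcal I_T]\,\mathbb E[g|\mathcal I_S]\quad\text{in }L^2,\tag{1.4}$$
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(A\cap T^{-n}A\cap S^{-k_n}A)\ge\mu(A)^3.\tag{1.5}$$

The extension to amenable groups in [6] retains the singularity assumption. For special sequences, zero entropy of $T$ is known to suffice for convergence. Frantzikinakis [7] proved this for Hardy sequences such as $\lfloor n^{3/2}\rfloor$, Frantzikinakis and Host [8] for nonlinear polynomials, and Huang, Shao and Ye [11] for several nonlinear polynomials. These proofs use the structure of the higher correlations of $(S^{k_n}g)$, about which Theorem 1.5 assumes nothing.

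There are also zero entropy counterexamples to convergence [1, 12, 19]. They concern two linear or two nonlinear iterates, and do not meet the hypothesis on $(k_n)$ above.

Question 1.9 of [5] asks whether (1.4) can fail under this hypothesis when $T$ only has zero entropy. Question 1.10, as explained in Remark 3.6 there, asks whether joint equidistribution of $(k_{n+h}\alpha,k_n\alpha)$ would permit the extension to zero entropy.

### 1.4. Applications of the difference theorem, and their limits

**Theorem 1.6.** *Let $T,S$ be automorphisms of $(X,\mu)$, and suppose that $(k_{n+h}-k_n)_n$ is good for $S$ for each $h\in\mathbb N$.*

1. *If $T$ is PID, then (1.4) and (1.5) hold. More generally, for distinct nonzero integers $c_1,\dots,c_q$ and bounded $f_1,\dots,f_q,g$,*
$$\frac1N\sum_{n=1}^N\Big(\prod_{i=1}^qT^{c_in}f_i\Big)S^{k_n}g\longrightarrow\Big(\prod_{i=1}^q\int f_i\,d\mu\Big)\int g\,d\mu\quad\text{in }L^2.$$
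2. *If $S$ is PID and $T$ has zero entropy, then (1.4) and (1.5) hold.*

The hypothesis forces $S$ to be ergodic. The next theorem shows that this restriction is necessary in part 1, and that the zero entropy version of Theorem 1.5 is false.

**Theorem 1.7.** *For each $r\ge2$ there is a strictly increasing sequence $(k_n)\subseteq\mathbb N$ with the following properties.*

1. *For all distinct integers $h_1,\dots,h_r\ge0$ and all $(\alpha_1,\dots,\alpha_r)\in\mathbb T^r\setminus\{0\}$,*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne(\alpha_1k_{n+h_1}+\dots+\alpha_rk_{n+h_r})=0.$$
2. *Let $\varepsilon>0$ and let $(\theta_n)\subseteq\mathbb T$ be arbitrary. There are automorphisms $T,S$ of a space $(X,\mu)$, a uniformly distributed function $\zeta:X\to\mathbb T$, and a set $E\subseteq\mathbb N$ of lower density at least $1-\varepsilon$, such that $T$ is isomorphic to a product of $r$ weakly mixing rigid automorphisms, $\mathbb E[e(\zeta)|\mathcal I_S]=0$, and*
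$$\operatorname*{ess\,sup}_X\|\zeta\circ S^{k_n}-\zeta\circ T^n-\theta_n\|\longrightarrow0\qquad(n\to\infty,\ n\in E).\tag{1.6}$$

*Such a $T$ is PID, and in particular has zero entropy. For $\varepsilon<1/2$, one choice of $(\theta_n)$ makes the averages in (1.4) diverge even weakly. Another gives a set $A$ of measure $\frac12-\varepsilon$ with $\mu(T^{-n}A\cap S^{-k_n}A)=0$ for all large $n\in E$.*

Thus the counterexample sought in Question 1.9 of [5] exists. Moreover, joint equidistribution of any fixed order does not allow zero entropy in Theorem 1.5. The case $r=2$ shows that the class of $T$ for which that theorem holds is not closed under Cartesian products.

Our last result is Conjecture 1.15 of [5]. Without the factor $R^nu$ it is within the scope of [11]. Here $R$ may have positive entropy.

**Theorem 1.8.** *Let $T,R,S$ be automorphisms such that $T$ has zero entropy, $S$ is weakly mixing, and $RS=SR$. Let $p_1,\dots,p_\ell$ be integer-valued polynomials of degree at least $2$, no two differing by a constant. If $f,u,g_1,\dots,g_\ell$ are bounded and some $g_j$ has mean zero, then*
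$$\frac1N\sum_{n=1}^NT^nf\cdot R^nu\cdot\prod_{j=1}^\ell S^{p_j(n)}g_j\longrightarrow0\quad\text{in }L^2.$$

**Remark 1.9.** We do not decide whether (1.4) holds for all ergodic $S$ and all zero entropy $T$. By Theorem 1.6, a counterexample with $T$ weakly mixing would also settle the problem of del Junco and Rudolph.

## 2. Van der Corput's difference theorem and pairwise independent joinings

We encode sequences in a measure preserving system, as in [7, 8], but with $D$ time parameters in place of one. Commutativity lets us repeat a supposed correlation in each of the $D$ directions, and each direction costs a fixed amount of entropy. This last step is in the spirit of Tao's entropy decrement argument [20].

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and write $\operatorname{Av}_na_n=\lim_{N\to\mathcal U}\frac1N\sum_{n=1}^Na_n$. On the commutative $C^*$-algebra $\ell^\infty(\mathbb Z^D,L^\infty(X,\mu))$ consider the state
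$$\Phi\longmapsto\operatorname{Av}_{n_1}\cdots\operatorname{Av}_{n_D}\int\Phi_{\mathbf n}\,d\mu,\qquad\mathbf n=(n_1,\dots,n_D).$$
The order matters: the average in $n_D$ is taken first. The state is invariant under the shift $\sigma_i$ of each coordinate $n_i$.

Any countable family of elements generates a separable, unital, shift-invariant $C^*$-subalgebra. By Gelfand's theorem this is $C(\Omega)$ for a compact metric space $\Omega$. The state becomes a probability measure $\lambda$, and the $\sigma_i$ become commuting automorphisms of $(\Omega,\lambda)$. We call this the *system generated* by the family. Sequences of maps indexed by $\mathbb N$ are extended to $\mathbb Z$ by the identity.

**Lemma 2.1.** *Let $(z_n)$ be bounded in $L^\infty(X,\mu)$, and let $P_{\mathbf n}$ be measure preserving maps that do not depend on $n_i$. If $Z=(z_{n_i}\circ P_{\mathbf n})_{\mathbf n}$ belongs to $C(\Omega)$, then*
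$$\big\|\mathbb E[Z|\mathcal I_{\sigma_i}]\big\|_{L^1(\lambda)}\ge\lim_{N\to\mathcal U}\Big\|\frac1N\sum_{n=1}^Nz_n\Big\|_{L^1(\mu)}.$$

*Proof.* For each $L$, the triangle inequality gives
$$\Big\|\frac1L\sum_{a=1}^L\sigma_i^aZ\Big\|_1=\operatorname{Av}_n\Big\|\frac1L\sum_{a=1}^Lz_{n+a}\Big\|_1\ge\lim_{N\to\mathcal U}\Big\|\frac1N\sum_{n=1}^Nz_n\Big\|_1.$$
Let $L\to\infty$ and apply the mean ergodic theorem. ∎

The next lemma is a relative form of the classical disjointness of Bernoulli systems from zero entropy systems.

**Lemma 2.2.** *Let $\mathbb Z^d$ act on $(\Omega,\lambda)$ by automorphisms. Let $\mathcal Z$ and $\mathcal P$ be invariant $\sigma$-algebras, with the action on $\mathcal P$ of zero entropy. Suppose that $\mathcal Z$ and all the translates of a $\sigma$-algebra $\mathcal C$ are jointly independent. Then the join of these translates is independent of $\mathcal Z\vee\mathcal P$.*

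*Proof.* Take finite partitions $\gamma\subseteq\mathcal C$ and $\eta\subseteq\mathcal P$. Write $\gamma^B,\eta^B$ for the joins of their translates over a cube $B$. Then
$$|B|\,H(\gamma)=H(\gamma^B|\mathcal Z)\le H(\eta^B)+H(\gamma^B|\eta^B\vee\mathcal Z)\le H(\eta^B)+|B|\,H(\gamma|\eta\vee\mathcal Z).$$
Since $H(\eta^B)=o(|B|)$, we obtain $H(\gamma|\eta\vee\mathcal Z)=H(\gamma)$. Hence $\mathcal C$ is independent of $\mathcal Z\vee\mathcal P$.

Now apply this conclusion to the subaction of $(2L+1)\mathbb Z^d$ and to the join of the translates of $\mathcal C$ over $[-L,L]^d$, and let $L\to\infty$. ∎

We will use two standard facts about mutual information, with natural logarithms. If $Y_1,\dots,Y_q$ are independent, then
$$I((Y_1,\dots,Y_q);\mathcal G)\ge\sum_sI(Y_s;\mathcal G)\tag{2.1}$$
for every $\sigma$-algebra $\mathcal G$. If $|Y|,|W|\le1$ and $Y$ has mean zero, then Pinsker's inequality gives
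$$I(Y;W)\ge\tfrac12\,|\mathbb E[YW]|^2.\tag{2.2}$$

**Proof of Theorem 1.4.** The last assertion follows from the first, Theorem 1.2, and approximation in $L^2$.

For the first assertion, we may assume that $m=0$, that $|y_n|\le1$ and $|g_j|\le1$, and that all the $g_j$ are measurable with respect to one finite partition $\xi$. Put $x_n=\prod_jS_{j,n}g_j$. The averages are uniformly bounded, so it suffices to prove convergence in $L^1$.

Suppose that $\|\frac1N\sum_{n\le N}y_nx_n\|_1\ge\delta>0$ for infinitely many $N$, and choose $\mathcal U$ to contain the set of these $N$. We will show that
$$D\delta^2\le2K\,H(\xi)\tag{2.3}$$
for every $D$, which is a contradiction.

*Step 1: the array.* Write $[K]=\{1,\dots,K\}$. For a word $w\in[K]^D$ put $S_{w,\mathbf n}=\prod_{l=1}^DS_{w_l,n_l}$. Given $1\le i\le D$, a prefix $p\in[K]^{i-1}$ and a suffix $s=(s_{i+1},\dots,s_D)\in[K]^{D-i}$, put
$$P_{p,s,\mathbf n}=\prod_{l<i}S_{p_l,n_l}\prod_{l>i}S_{s_l,n_l},$$
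$$Y_{p,s}=(y_{n_i}\circ P_{p,s,\mathbf n})_{\mathbf n},\qquad V_{p,s}=(x_{n_i}\circ P_{p,s,\mathbf n})_{\mathbf n}.$$
Let $\Omega$ be generated by all the $Y_{p,s}$ and by the elements $(1_C\circ S_{w,\mathbf n})_{\mathbf n}$ with $C\in\xi$ and $w\in[K]^D$.

For each $w$, these last elements are the indicators of a partition $\xi_w$ of $\Omega$ with $H(\xi_w)=H(\xi)$. For a prefix $p$, let $\xi_p$ be the join of the $\xi_w$ over all words beginning with $p$. By commutativity,
$$V_{p,s}=\Big(\prod_{j=1}^Kg_j\circ S_{pjs,\mathbf n}\Big)_{\mathbf n},$$
so $V_{p,s}$ is $\xi_p$-measurable. By (1.3), the process $(\sigma_i^aY_{p,s})_{a\in\mathbb Z}$ has law $\nu$. Let $\mathcal A_{p,s}$ be the $\sigma$-algebra it generates.

Let $\Pi_i$ be the Pinsker factor of $\sigma_i$, that is, its largest factor of zero entropy. It is invariant under every $\sigma_l$, and it contains $\mathcal I_{\sigma_i}$ and all $\mathcal A_{p,s}$ with $p\in[K]^{i-1}$. Put
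$$\mathcal P_i=\Pi_i\vee\dots\vee\Pi_D,$$
and let $\mathcal P_{D+1}$ be trivial. The action generated by $\sigma_i,\dots,\sigma_D$ has zero entropy on each $\Pi_l$ with $l\ge i$, as one sees by splitting a cube into lines in direction $l$. It therefore has zero entropy on $\mathcal P_i$.

*Step 2: independence.* Fix $i$ and $p\in[K]^{i-1}$, and put $\mathcal Q=\mathcal I_{\sigma_i}\vee\mathcal P_{i+1}$. We claim that $\mathcal Q$ and the variables $Y_{p,s}$, $s\in[K]^{D-i}$, are jointly independent.

For $\mathbf b=(b_{i+1},\dots,b_D)\in\mathbb Z^{D-i}$, let $\mathcal A(s,\mathbf b)$ be the translate of $\mathcal A_{p,s}$ by $\prod_{l>i}\sigma_l^{b_l}$. We first check that these $\sigma$-algebras are pairwise independent.

Take $(s,\mathbf b)\ne(s',\mathbf b')$, and let $k>i$ be the largest index with $(s_k,b_k)\ne(s'_k,b'_k)$. Evaluate $u,v\in C(\mathbb D^{\mathbb Z})$ on the two corresponding processes, and consider the $\lambda$-integral of the product. The maps with indices $l<i$ or $l>k$ are common to both factors, so commutativity and invariance of $\mu$ remove them. What remains is
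$$\operatorname{Av}_{n_i}\cdots\operatorname{Av}_{n_k}\int S_{s_k,n_k+b_k}U\cdot S_{s'_k,n_k+b'_k}U'\,d\mu,$$
where
$$U=u_{n_i}\circ\prod_{i<l<k}S_{s_l,n_l+b_l},\qquad U'=v_{n_i}\circ\prod_{i<l<k}S_{s'_l,n_l+b'_l}.$$
The functions $U,U'$ do not depend on $n_k$. By (1.2) and polarization, the innermost average is $\int u_{n_i}\,d\mu\int v_{n_i}\,d\mu$. By (1.3), the whole expression is $\int u\,d\nu\int v\,d\nu$. This proves pairwise independence.

Under $\sigma_i$, each $\mathcal A(s,\mathbf b)$ is a copy of the PID system $\nu$. These $\sigma$-algebras are therefore jointly independent. By weak mixing their join is $\sigma_i$-ergodic, and hence independent of $\mathcal I_{\sigma_i}$.

For $i=D$ this is the claim. For $i<D$, apply Lemma 2.2 to the action of $\sigma_{i+1},\dots,\sigma_D$, with
$$\mathcal C=\bigvee_s\mathcal A_{p,s},\qquad\mathcal Z=\mathcal I_{\sigma_i},\qquad\mathcal P=\mathcal P_{i+1}.$$

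*Step 3: the loss of entropy.* By Lemma 2.1, for each $s$ there is an $\mathcal I_{\sigma_i}$-measurable function $\phi_s$ with $|\phi_s|\le1$ and $\int Y_{p,s}V_{p,s}\phi_s\,d\lambda\ge\delta$. The variable $Y_{p,s}$ has mean zero, and $V_{p,s}\phi_s$ is $(\xi_p\vee\mathcal Q)$-measurable. Writing $\mathbf Y=(Y_{p,s})_s$, we obtain from (2.1) and (2.2) that
$$I(\mathbf Y;\xi_p\vee\mathcal Q)\ge K^{D-i}\delta^2/2.$$
On the other hand, $\mathbf Y$ is independent of $\mathcal Q$, and $\mathcal P_{i+1}\subseteq\mathcal Q\subseteq\mathcal Q\vee\sigma(\mathbf Y)\subseteq\mathcal P_i$. The chain rule gives
$$I(\mathbf Y;\xi_p\vee\mathcal Q)=H(\xi_p|\mathcal Q)-H(\xi_p|\mathcal Q\vee\sigma(\mathbf Y))\le\sum_{j=1}^KH(\xi_{pj}|\mathcal P_{i+1})-H(\xi_p|\mathcal P_i).$$

Set $H_i=\sum_{p\in[K]^{i-1}}H(\xi_p|\mathcal P_i)$. Summing over $p$ yields
$$H_{i+1}-H_i\ge K^{D-1}\delta^2/2\qquad(1\le i\le D).$$
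Since $H_1\ge0$ and $H_{D+1}=K^DH(\xi)$, we obtain (2.3). ∎

**Remark 2.3.** Zero entropy of the weights is not enough in Theorem 1.4. On $\mathbb T^2$, the commuting maps $S_n(x,z)=(nx,nz)$ satisfy (1.2), as one checks on characters. Yet for $T(x,z)=(x,z+x)$, $f=e(-z)$ and $g=e(x)$, we have $T^nf\cdot S_ng=f$ for all $n$.

When independence of all orders is already known, one time parameter suffices and the weight needs only zero entropy. The following is a relative version of the argument in [8, Sections 3–4].

**Proposition 2.4.** *Let $S_{j,n}$, $1\le j\le K$, be measure preserving maps and let $R$ be an automorphism. Suppose that, for every $L$ and all bounded $u,g_{j,a}$,*
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int R^nu\prod_{j=1}^K\prod_{a=0}^LS_{j,n+a}g_{j,a}\,d\mu=\int u\,d\mu\prod_{j,a}\int g_{j,a}\,d\mu.\tag{2.4}$$
*If $T$ has zero entropy, $f$ is bounded, and some $g_{j,a}$ has mean zero, then*
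$$\frac1N\sum_{n=1}^NT^nf\cdot R^nu\prod_{j,a}S_{j,n+a}g_{j,a}\longrightarrow0\quad\text{in }L^2.$$

*Proof.* Take $D=1$ and any $\mathcal U$. Consider the system $(\Omega,\lambda,\sigma)$ generated by $F=(T^nf)_n$, $U=(R^nu)_n$ and $G_{j,a}=(S_{j,n}g_{j,a})_n$. Let $\mathcal Z$ be generated by the translates of $U$, let $\mathcal C$ be generated by the $G_{j,a}$, and let $\mathcal P$ be the Pinsker factor.

The process $(\sigma^aF)_a$ has the same law as $(T^af)_a$, so $F$ is $\mathcal P$-measurable. Also $\mathcal I_\sigma\subseteq\mathcal P$. Applying (2.4) to polynomials in the generating functions and their conjugates shows that $\mathcal Z$ and the translates of $\mathcal C$ are jointly independent. It also shows that $G=\prod_{j,a}\sigma^aG_{j,a}$ has mean zero.

By Lemma 2.2, $\mathbb E[G|\mathcal Z\vee\mathcal P]=0$, and hence $\mathbb E[FUG|\mathcal I_\sigma]=0$. Lemma 2.1 shows that the averages tend to $0$ in $L^1$ along $\mathcal U$. Since $\mathcal U$ was arbitrary and the averages are bounded, the result follows. ∎

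## 3. Applications to recurrence and ergodic averages

### 3.1. Preliminary results

We use three results from the literature.

**Theorem 3.1** (Bergelson [2]). *If $S$ is weakly mixing and $q_1,\dots,q_k$ are nonconstant integer-valued polynomials with nonconstant pairwise differences, then $\frac1N\sum_{n\le N}\prod_lS^{q_l(n)}v_l\to\prod_l\int v_l\,d\mu$ in $L^2$ for all bounded $v_l$.*

**Theorem 3.2** ([4, 10]; see [9, Section 2.5]). *Weakly mixing systems with singular spectrum are PID. Finite products and nonzero powers of PID systems are PID.*

Factors of PID systems are also PID, because the relatively independent lift of a pairwise independent self-joining is pairwise independent.

**Theorem 3.3** (McDiarmid [16]). *Let $Z$ be a real function of finitely many independent variables, and suppose that changing the $v$th variable changes $Z$ by at most $c_v$. Then $\mathbb P(|Z-\mathbb EZ|\ge\eta)\le2\exp(-2\eta^2/\sum_vc_v^2)$.*

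### 3.2. The convergence results

**Proof of Theorem 1.6.** The maps $S_{1,n}=S^{k_n}$ commute and satisfy (1.2) with $K=1$. By Theorem 1.2, $\frac1N\sum_{n\le N}S^{k_n}g\to\int g\,d\mu$ in $L^2$.

For part 1, it suffices by Theorem 1.4 to show that $y_n=\prod_iT^{c_in}f_i$ is a PID sequence with mean $\prod_i\int f_i\,d\mu$. Let $\nu$ be the law of $(\prod_if_i(T^{c_ia}x_i))_{a\in\mathbb Z}$ under $\mu^{\otimes q}$. This is a factor of $T^{c_1}\times\dots\times T^{c_q}$, so it is PID.

Let $u$ be a monomial in the coordinates and their conjugates. For suitable bounded $f'_i$ and all large $n$, we have $u_n=\prod_iT^{c_in}f'_i$, while $\int u\,d\nu=\prod_i\int f'_i\,d\mu$. Theorem 3.1, applied to $T$ and to $T\times T$, shows that $\int u_n\,d\mu$ and $|\int u_n\,d\mu|^2$ have Cesàro limits $\int u\,d\nu$ and $|\int u\,d\nu|^2$. This gives (1.3) for monomials, and the Stone–Weierstrass theorem gives it in general.

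For part 2, the formula
$$A_0\times\dots\times A_L\longmapsto\operatorname{Av}_n\,\mu\Big(\bigcap_{a=0}^LS^{-k_{n+a}}A_a\Big)$$
defines a self-joining of $S$. It is pairwise independent by (1.2), so it is the product measure for every $\mathcal U$. Thus (2.4) holds with $u=1$. The proof of Proposition 2.4 with $U=1$ and trivial $\mathcal Z$ uses only this case of (2.4). It gives (1.4) for $g$ of mean zero, and the mean ergodic theorem handles constant $g$.

In both parts, (1.4) shows that the limit in (1.5) equals $\mu(A)\,\|\mathbb E[1_A|\mathcal I_T]\|_2^2\ge\mu(A)^3$. ∎

**Proof of Theorem 1.8.** We first show that
$$\frac1N\sum_{n=1}^N\int R^nu\prod_lS^{q_l(n)}v_l\,d\mu\longrightarrow\int u\,d\mu\prod_l\int v_l\,d\mu\tag{3.1}$$
for all bounded $u,v_l$ and all integer-valued polynomials $q_l$ of degree at least $2$ with nonconstant pairwise differences.

By linearity we may assume that some $v_l$ has mean zero. Put $z_n=R^{-n}\prod_lS^{q_l(n)}v_l$, so that the integral on the left is $\int uz_n\,d\mu$. Since $R$ and $S$ commute,
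$$\langle z_{n+h},z_n\rangle=\int\prod_lS^{q_l(n+h)}R^{-h}v_l\cdot\prod_lS^{q_l(n)}\overline{v_l}\,d\mu.$$
For each $l,l'$, the polynomial $q_l(n+h)-q_{l'}(n)$ is constant for at most one $h$, because $\deg q_l\ge2$. For all large $h$, Theorem 3.1 therefore gives (1.1) for $(z_n)$. Theorem 1.2 now proves (3.1).

Group the $p_j$ according to whether they agree up to an integer shift of the variable and an additive constant. Choosing one polynomial $P_i$ for each group, we can write
$$p_j(n)=P_{i(j)}(n+a_j)+c_j,\qquad a_j\in\mathbb N\cup\{0\},\quad c_j\in\mathbb Z.$$
The pairs $(i(j),a_j)$ are distinct, and no two of the polynomials $P_i(n+a)$ differ by a constant. By (3.1), the maps $S_{i,n}=S^{P_i(n)}$ satisfy (2.4). Apply Proposition 2.4 with $g_{i(j),a_j}=S^{c_j}g_j$ and all other $g_{i,a}$ equal to $1$. ∎

### 3.3. The counterexample

The automorphism $S$ will be a skew product whose orbits carry the phases $k_n^2\beta+k_nx+z$. We choose $(k_n)$ so that $(k_n^2\beta)$ can approximate any sequence, while $(k_n)$ itself satisfies so many linear relations that a zero entropy system can absorb $(k_nx)$.

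Le [15] used the squares of a sequence to build interpolation sets for two-step nilsequences. Obtaining a noncommuting example by conjugation is a device going back to Furstenberg; see [1, 8].

Fix $r\ge2$. Put $Q_j=2^{j^2}$, and expand each integer $n\ge0$ as
$$n=\sum_{j\ge0}d_j(n)Q_j,\qquad0\le d_j(n)<2^{2j+1}.$$
For $1\le l\le r$, let $\pi_l(n)$ be obtained by replacing with $0$ all digits of index $j\equiv l\pmod{2r}$. Let $\rho_1(n)$ be obtained by replacing with $0$ the digits of odd index, and $\rho_2(n)$ those of even index. These maps have the following properties.

- **(a)** We have $n=\rho_1(n)+\rho_2(n)$, and $\rho_i=\rho_i\circ\pi_i$ for $i=1,2$.
- **(b)** Two distinct integers have the same image under at most one $\pi_l$.
- **(c)** On $[0,2N]$, each $\rho_i$ takes at most $N^{1/2+o(1)}$ values, and each fibre of $\pi_l$ has at most $N^{1/4+o(1)}$ elements.

For (c), note that among the first $m$ binary places, those belonging to a given residue class of $j$ modulo $2r$ number $m/(2r)+O(\sqrt m)$.

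Divide $\mathbb N$ into the intervals $I_t=[Q_{2rt},Q_{2r(t+1)})$, $t\ge0$, and write $t(n)=t$ for $n\in I_t$. Let $E_0$ consist of those $n$ with $d_{2rt(n)}(n)\ne0$. The elements of $I_t\setminus E_0$ lie in runs of length $Q_{2rt}$ beginning at positive multiples of $Q_{2rt+1}$, so at most $2^{-4rt-1}N$ of them lie in $[1,N]$. Hence $E_0$ has density $1$. No $\pi_l$ changes a digit of index divisible by $2r$, so
$$t(\pi_l(n))=t(n)\qquad(n\in E_0).\tag{3.2}$$

**Lemma 3.4.** *There is a strictly increasing $(k_n)\subseteq\mathbb N$ that satisfies part 1 of Theorem 1.7 and has these two properties.*

1. *There are integer-valued functions $a_1,\dots,a_r$, vanishing at $0$, with $k_n=\sum_la_l(\pi_l(n))$ for all $n\in E_0$.*
2. *There is a Borel map $\beta:\mathbb T^{\mathbb N}\to\mathbb T$ with $\|k_n^2\beta(w)-w_n\|\le2^{1-t(n)}$ for all $w$ and $n$.*

*Proof.* For $n\in I_t$ we will take
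$$k_n=b_n+U_t(\rho_1(n))+V_t(\rho_2(n)),\qquad b_n=\sum_{l=1}^rB_{t,l}(\pi_l(n)),\tag{3.3}$$
with integer-valued $B_{t,l},U_t,V_t$. Property 1 then follows from (a) and (3.2).

*Equidistribution.* Choose all the $B_{t,l}(p)$ independently, with $B_{t,l}(p)$ uniform on $\{1,\dots,t+1\}$. Fix distinct $h_1,\dots,h_r\ge0$, and abbreviate $n_i=n+h_i$. For $\alpha\in\mathbb T^r$ and unimodular functions $u_i,v_i$, put
$$\Sigma_N(\alpha,u,v)=\frac1N\sum_{n=1}^N\prod_{i=1}^re(\alpha_ib_{n_i})\,u_i\big(t(n_i),\rho_1(n_i)\big)\,v_i\big(t(n_i),\rho_2(n_i)\big).$$

Suppose that $\alpha_i\ne0$. By (b), for each $n$ some $\pi_l$ separates $n_i$ from all the other $r-1$ points. The variable $B_{t(n_i),l}(\pi_l(n_i))$ then occurs exactly once in the $n$th term. The expectation of that term has modulus at most
$$\Big|\frac1{t(n_i)+1}\sum_{b=1}^{t(n_i)+1}e(b\alpha_i)\Big|,$$
which tends to $0$ as $n\to\infty$. Thus
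$$\sup_{u,v}|\mathbb E\Sigma_N(\alpha,u,v)|\to0\qquad\text{for each }\alpha\ne0.\tag{3.4}$$

Each term of $\Sigma_N$ involves at most $r^2$ random variables. By (c), each variable occurs in at most $N^{1/4+o(1)}$ terms. Theorem 3.3, applied to real and imaginary parts, gives for fixed $\eta>0$
$$\mathbb P(|\Sigma_N-\mathbb E\Sigma_N|>\eta)\le\exp(-N^{3/4-o(1)}),$$
uniformly in $(\alpha,u,v)$.

We have $b_n=O(N)$ for $n\le2N$, and by (c) the functions $u_i,v_i$ are evaluated at only $N^{1/2+o(1)}$ points. So there is a deterministic net of $\exp(N^{1/2+o(1)})$ triples $(\alpha,u,v)$ that approximates every $\Sigma_N(\alpha,u,v)$ to within $\eta$, for every outcome. A union bound and the Borel–Cantelli lemma give, almost surely,
$$\sup_{\alpha,u,v}|\Sigma_N-\mathbb E\Sigma_N|\to0.\tag{3.5}$$

Fix an outcome for which (3.5) holds for all of the countably many tuples $(h_i)$. By (3.4), part 1 of Theorem 1.7 then holds for *every* choice of $U_t,V_t$ in (3.3).

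*Interpolation.* We choose $U_t,V_t$ by induction on $t$. Let $\kappa_t$ be the largest $k_n$ already defined, with $\kappa_0=1$, and put $\delta_t=2^{-t}\kappa_t^{-2}$. Assign powers of $3$, denoted $s(p)$ for $p\in\rho_1(I_t)$ and $s'(q)$ for $q\in\rho_2(I_t)$, all distinct from one another. Let $s_*$ be a still larger power of $3$. For a large integer $M$, put
$$U_t(p)=M^{s(p)}+pM^{s_*},\qquad V_t(q)=M^{s'(q)}+qM^{s_*}.$$
Then
$$k_n=b_n+M^{s(\rho_1(n))}+M^{s'(\rho_2(n))}+nM^{s_*}\qquad(n\in I_t).$$
For large $M$, these numbers are strictly increasing and exceed $\kappa_t$.

Regard the $k_n^2$, $n\in I_t$, as polynomials in $M$. By uniqueness of ternary expansions, the monomial $M^{s(\rho_1(n))+s'(\rho_2(n))}$ occurs in $k_n^2$ and in none of the others. Every nontrivial integer combination of the $k_n^2$ therefore tends to infinity in modulus as $M\to\infty$.

By Weyl's criterion, the image of normalized Lebesgue measure on $[0,\delta_t]$ under $\gamma\mapsto(k_n^2\gamma)_{n\in I_t}$ tends to Haar measure on $\mathbb T^{I_t}$. We may thus fix $M$ and a finite set $\Gamma_t\subseteq[0,\delta_t]$ whose image is $2^{-t}$-dense in the supremum metric.

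Given $w$, define $\gamma_t$ recursively as the least element of $\Gamma_t$ with
$$\|k_n^2(\gamma_0+\dots+\gamma_t)-w_n\|\le2^{-t}\qquad(n\in I_t).$$
Put $\beta(w)=\sum_t\gamma_t$ modulo $1$. This map is Borel. For $n\in I_t$ and $t'>t$ we have $k_n^2\gamma_{t'}\le2^{-t'}$, and property 2 follows. ∎

Now fix $\varepsilon>0$ and choose $j_0\ge1$ with $2^{-j_0}\le\varepsilon$. Call $n\ge0$ *regular* if
$$d_j(n)<2^{2j+1}-2^j\qquad\text{for all }j\ge j_0.$$
In any initial interval, the condition at $j$ fails for a proportion at most $2^{-j-1}$ of the integers. So the set $E$ of regular elements of $E_0$ has lower density at least $1-\varepsilon$.

Put $J_l=\{j\ge j_0:j\equiv l\pmod{2r}\}$. Let $\Lambda_l$ be the set of finite sums $\sum_{j\in J_l}\epsilon_jQ_j$ with integers $|\epsilon_j|<2^j$. A sum whose highest nonzero term has index $j$ has modulus at least $Q_j/2$, and there are at most $2^{j^2/2+O(j)}$ sums using only indices up to $j$. Hence $\Lambda_l$ has density zero. Moreover,
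$$n,n'\text{ regular and }n'-n\in\Lambda_l\quad\Longrightarrow\quad\pi_l(n)=\pi_l(n').\tag{3.6}$$
To see this, write $n'=\sum_j(d_j(n)+\epsilon_j)Q_j$, with $\epsilon_j=0$ for $j\notin J_l$. Each coefficient is less than $2^{2j+1}$, since $n$ is regular. If some coefficient were negative, then at the least such $j$ we would have $d_j(n')>2^{2j+1}-2^j$, contrary to regularity of $n'$. So the coefficients are the digits of $n'$, and (3.6) follows.

**Lemma 3.5.** *For each $l$ there is a stationary random partition of $\mathbb Z$ with the following properties. Two points of the same cell differ by an element of $\Lambda_l$. If the cells are given independent uniform labels in $\mathbb T$, then the shift on the resulting space $Y_l$ of labelled partitions is weakly mixing and rigid.*

*Proof.* We use the least-mark construction familiar from min-wise hashing [3]. Let
$$G_m=\Big\{\sum_{j\in J_l,\ j\le m}\epsilon_jQ_j:\ 0\le\epsilon_j<2^j\Big\}.$$
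Give the integers independent uniform marks in $[0,1]$. Declare $n\sim n'$ if the least mark in $n+G_m$ and the least mark in $n'+G_m$ occur at the same point. This partition is stationary and has three properties.

- If $n\sim n'$, then $n-n'\in G_m-G_m\subseteq\Lambda_l$.
- For $j\in J_l$ with $j\le m$,
$$\mathbb P(n\sim n+Q_j)=\frac{|G_m\cap(G_m+Q_j)|}{|G_m\cup(G_m+Q_j)|}\ge\frac{2^j-1}{2^j+1}.$$
- If $F,F'$ are finite and $(F-F')\cap\Lambda_l=\emptyset$, then no cell meets both, and the restrictions of the partition to $F$ and $F'$ are independent. This is because $F+G_m$ and $F'+G_m$ are disjoint.

Equivalence relations form a compact subset of $\{0,1\}^{\mathbb Z^2}$. Take a weak limit point of the laws as $m\to\infty$. The three properties persist, the second now for all $j\in J_l$.

Label the cells, and let $w_n$ be the label at $n$. The process $(w_n)$ determines the partition almost surely. The second property shows that the shift is rigid along $(Q_j)_{j\in J_l}$. By the third, for every finite $F$ the restrictions $w|_F$ and $w|_{F+h}$ are independent unless $h\in F-F+\Lambda_l$. This exceptional set has density zero, so the shift is weakly mixing. ∎

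**Proof of Theorem 1.7.** Take $(k_n)$ from Lemma 3.4, which gives part 1, and set $k_0=0$. Let
$$Y=Y_1\times\dots\times Y_r,\qquad X=Y\times\mathbb T^2,$$
with the product measure $\mu$. Write points of $X$ as $\omega=(y,x,z)$ and put $\zeta(\omega)=z$. Let $W_n(y)$ be the sum of the $r$ labels at $n$, regarded also as a function on $X$.

Let $T_0$ act by the shift on each $Y_l$, and on $\mathbb T^2$ by an automorphism isomorphic to the shift on $Y_1$. The Cartesian square of a weakly mixing rigid system is weakly mixing and rigid. So $T_0$ is a product of $r$ such systems, and it is PID by Theorem 3.2.

We define two automorphisms of $X$. The first, $\Psi_1$, fixes $x$, $z$ and all the partitions. For each $l$, it adds $a_l(\pi_l(n))\,x$ to the label of every cell of the $l$th partition that contains a regular integer $n$, and it leaves the other labels unchanged. By (3.6), this does not depend on the choice of $n$. Conditionally on $x$ and the partitions, $\Psi_1$ translates independent uniform labels, so it is an automorphism. By Lemma 3.4,
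$$W_n(\Psi_1\omega)=W_n(y)+k_nx\qquad(n\in E\cup\{0\}).$$

The second, $\Psi_2$, adds $z-W_0(y)$ to all the labels of the first partition and replaces $z$ by $W_0(y)$. Adding a constant to these labels preserves the measure on $Y$ and adds the same constant to $W_0$. Thus $Y$ splits as a product of $\{W_0=0\}$ and a uniform circle coordinate $W_0$. The map $\Psi_2$ exchanges this coordinate with $z$, so it is an automorphism.

For $\Psi=\Psi_2\circ\Psi_1$ we have
$$W_n(\Psi\omega)=z+k_nx+W_n(y)-W_0(y)\qquad(n\in E\cup\{0\}).$$
In particular $W_0\circ\Psi=\zeta$. Put $T=\Psi^{-1}\circ T_0\circ\Psi$. Then
$$\zeta(T^n\omega)=W_n(\Psi\omega)=z+k_nx+W_n(y)-W_0(y)\qquad(n\in E).\tag{3.7}$$

Next let $\beta_y=\beta\big((W_n(y)-W_0(y)+\theta_n)_{n\in\mathbb N}\big)$, and define the automorphism
$$S(y,x,z)=(y,\ x+2\beta_y,\ z+x+\beta_y).$$
By induction,
$$\zeta(S^k\omega)=z+kx+k^2\beta_y.\tag{3.8}$$
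Equations (3.7) and (3.8), with Lemma 3.4, show that the left side of (1.6) is at most $2^{1-t(n)}$ for $n\in E$. Integrating over $x$ in (3.8) shows that the iterates $S^ke(\zeta)$ are orthogonal, so $\mathbb E[e(\zeta)|\mathcal I_S]=0$. This proves part 2.

For the final assertions, take $f=e(-\zeta)$ and $g=e(\zeta)$. Then $T^nf\cdot S^{k_n}g-e(\theta_n)\to0$ in $L^\infty$ along $E$. Let $\theta_n$ alternate between $0$ and $1/2$ on rapidly growing intervals. The real part of
$$\frac1N\sum_{n=1}^N\int T^nf\cdot S^{k_n}g\,d\mu$$
then has upper limit at least $1-2\varepsilon$ and lower limit at most $-1+2\varepsilon$.

If instead $\theta_n=1/2$ for all $n$, take $A=\zeta^{-1}([0,\frac12-\varepsilon])$. By (1.6), $\mu(T^{-n}A\cap S^{-k_n}A)=0$ for all large $n\in E$. The averages in (1.5) therefore have upper limit at most $\varepsilon$, which is less than $\mu(A)^3$ when $\varepsilon$ is small. ∎
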